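\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Non-contractible periodic orbits: a short proof]%
{A short proof of the existence of infinitely many non-contractible periodic orbits for aspherical symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{abstract}
We give a short proof of Orita's theorem on the existence of infinitely many non-contractible Hamiltonian periodic orbits on closed symplectic manifolds with aspherical symplectic form.
The argument uses no Floer homology, and it handles virtually abelian fundamental groups and $\mathrm{R}$-groups together.
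It applies whenever the fundamental group has an $\mathrm{R}$-subgroup of finite index.
The two ingredients are the extraction of $p$-th roots of cylinders and a cobordism argument for a single moduli space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold, and $\varphi_H$ is the time-one map of a Hamiltonian $H\colon\RR/\ZZ\times M\to\RR$.
We are interested in simple periodic orbits of $H$ of large period in prescribed free homotopy classes.

On many manifolds, such as tori, every Hamiltonian has infinitely many simple periodic orbits, as Conley conjectured (see \cite{Hi,Gi}).
On $S^2$ this requires a hypothesis, and by Franks \cite{Fr92,Fr96} a third fixed point suffices.
Hofer and Zehnder \cite{HZ} predicted that, on any closed symplectic manifold, fixed points in excess of the Arnold bound have the same effect.

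A Hamiltonian need not have any non-contractible orbit, so a single such orbit is already in excess.
G\"urel \cite{Gu} turned this observation into a theorem for symplectic forms vanishing on all tori, and Ginzburg and G\"urel \cite{GG16} treated toroidally monotone manifolds.
Orita settled the case of $\mathbb{T}^{2n}$ in \cite{Or17} and then proved the following (see Subsection \ref{subsection:conventions} for the terminology).

\begin{theorem}[{\cite[Theorem 2.1]{Or}}]\label{theorem:orita}
Suppose that $\omega$ is aspherical, and that $\pi_1(M)$ is virtually abelian or an $\mathrm{R}$-group.
Let $\alpha$ be the free homotopy class of a non-degenerate one-periodic orbit of $H$.
Suppose that $[\alpha]\neq0$ in $H_1(M;\ZZ)/\mathrm{Tor}$, that $\omega$ is $\alpha$-toroidally rational, and that $\cP_1(H;[\alpha])$ is finite; for an $\mathrm{R}$-group, finiteness of $\cP_1(H;\alpha)$ is enough.
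Let $p_1<p_2<\cdots$ be the primes congruent to $a$ modulo $\ell$, where $a$ and $\ell$ are coprime.
Then, for all large $i$, the class $\alpha^{p_i}$ contains a simple orbit of $H$ of period $p_i$ or $p_{i+1}$.
\end{theorem}

In the virtually abelian case, \cite{Or} also requires $\alpha^{\ell}$ to have a representative in a chosen abelian subgroup of finite index. We will not need this.

Later, Sugimoto \cite[Theorem 2]{Su} for weakly monotone manifolds, and Bai, Shelukhin, Wilkins and Xu \cite[Theorem 1.16]{BSWX} in general, found simple orbits in the \emph{homology} classes $p[\alpha]$ with no assumption on $\pi_1(M)$ or on rationality.
Their proofs use $\ZZ/p$-equivariant Floer theory and, in \cite{BSWX}, virtual techniques over the integers.
Our purpose is to prove Theorem \ref{theorem:orita} with less machinery than any of these works.

\section{Main results}

\subsection{Results}

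A group is an \emph{$\mathrm{R}$-group} if the map $g\mapsto g^n$ is injective for every $n\geq1$.
It is a \emph{virtual $\mathrm{R}$-group} if some subgroup of finite index is an $\mathrm{R}$-group.

\begin{theorem}\label{theorem:main}
Suppose that $\omega$ is aspherical and $\pi_1(M)$ is a virtual $\mathrm{R}$-group.
Let $x$ be a non-degenerate one-periodic orbit of $H$, with free homotopy class $\alpha$.
Suppose that $[\alpha]\neq0$ in $H_1(M;\ZZ)/\mathrm{Tor}$, that $\omega$ is $\alpha$-toroidally rational, and that $\cP_1(H;\alpha)$ is finite.
Then there are $\delta>0$ and $p_0$ such that, for all primes $p,q$ with
\[
	p_0\leq p<q\leq(1+\delta)p,
\]
the class $\alpha^p$ contains a simple orbit of $H$ of period $p$ or $q$.
\end{theorem}

Theorem \ref{theorem:main} contains Theorem \ref{theorem:orita}.
Indeed, a finitely generated virtually abelian group has a free abelian subgroup of finite index, and so is a virtual $\mathrm{R}$-group.
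Moreover, $\cP_1(H;\alpha)\subset\cP_1(H;[\alpha])$, and $p_{i+1}/p_i\to1$ by the prime number theorem for arithmetic progressions.

Like \cite{Or}, we follow G\"urel's plan \cite{Gu}: if there is no simple $p$-periodic orbit, then an action gap of the $p$-th iterate grows like $p$, whereas the $q$-th iterate is at Hofer distance $O(q-p)$.
We simplify both halves of this plan.

In \cite{Or}, the growth of the gap is derived from Eilenberg--MacLane spaces, fundamental groups of free loop spaces and centralizers, and it is proved separately for the two classes of groups.
Uniqueness of roots is used there for $\mathrm{R}$-groups.
We observe that $p$-th roots are unique in both classes once $p$ is large.
One can then take the $p$-th root of a cylinder directly (Section \ref{section:lemmas}).

The two iterates are compared in \cite{Or} by means of filtered Floer--Novikov homology, local Floer homology and continuation maps.
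We use instead one moduli space of cylinders, with both ends on the given orbit (Proposition \ref{proposition:persistence}).
This requires no gluing, no generic almost complex structure, and no perturbation of the other orbits, which may be degenerate.
The technique is not new: we adapt the stretching argument of Albers and Frauenfelder \cite[proof of Theorem A]{AF}, which descends from Gromov \cite{Gr} (see also \cite{Oh}).
That non-degenerate orbits survive Hofer-small perturbations is also known from filtered Floer homology (see \cite{PS,AM}).

Orita refines Theorem \ref{theorem:orita} in \cite[Theorem 5.1]{Or}, and we recover this refinement too.
Here Floer homology does appear, since it is part of the hypothesis.

\begin{theorem}\label{theorem:degenerate}
Theorem \ref{theorem:main} remains true if $x$ is only assumed to be isolated, with non-zero local Floer homology over $\ZZ/2$.
\end{theorem}

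We do not discuss the separate results of \cite{Or} on monotone and negative monotone manifolds.

\subsection{Examples}

Torsion-free nilpotent groups are $\mathrm{R}$-groups, so every virtually nilpotent fundamental group is allowed in Theorem \ref{theorem:main}.
For instance, let $X$ be the quotient of $\mathbb{C}^2/\ZZ[i]^2$ by $(z_1,z_2)\mapsto(z_1+\frac12,-z_2)$.
This affine map and $(z_1,z_2)\mapsto(z_1+\frac12,1-z_2)$ are distinct elements of $\pi_1(X)$ with the same square.
Hence the product of $X$ with the Kodaira--Thurston manifold is an aspherical symplectic manifold whose fundamental group is a virtual $\mathrm{R}$-group, but is neither an $\mathrm{R}$-group nor virtually abelian.

\section{Preliminaries}

This section fixes the notation and states the standard facts on Floer's equation that we use.

\subsection{Conventions and notation}\label{subsection:conventions}

The form $\omega$ is \emph{aspherical} if it vanishes on $\pi_2(M)$. We assume this from now on.
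A loop in the space of free loops of class $\alpha$ sweeps out a torus in $M$, and $\omega$ is \emph{$\alpha$-toroidally rational} if the areas of these tori form a discrete subgroup of $\RR$.

Put $S_k=\RR/k\ZZ$. For a Hamiltonian $F\colon S_k\times M\to\RR$, define $X_{F_t}$ by $\omega(X_{F_t},\cdot)=-dF_t$, and put
\[
	\|F\|=\int_{S_k}\Bigl(\max_MF_t-\min_MF_t\Bigr)\,dt.
\]
An \emph{orbit} of $F$ is a loop $y\colon S_k\to M$ with $\dot y=X_{F_t}(y)$.
It is \emph{non-degenerate} if $1$ is not an eigenvalue of the derivative of the time-$k$ map at $y(0)$.

We write $H^{(k)}$ for $H$ regarded as a function on $S_k\times M$.
Its orbits are the \emph{$k$-periodic orbits} of $H$.
Such an orbit is \emph{simple} if it is not an iterate $y^j$, $j>1$, of an orbit of smaller integer period.
The sets of one-periodic orbits in the free homotopy class $\alpha$ and in its homology class $[\alpha]$ are denoted by $\cP_1(H;\alpha)$ and $\cP_1(H;[\alpha])$.

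A \emph{cylinder} from a loop $y_0$ to a loop $y_1$ is a piecewise smooth map $w\colon[s_0,s_1]\times S_k\to M$ with $w(s_j,\cdot)=y_j$.
The drop of the action along $w$ is
\[
	\cA_F(w)=\int w^*\omega+\int_{S_k}\bigl(F_t(y_0(t))-F_t(y_1(t))\bigr)\,dt.
\]
It is invariant under homotopies fixing the ends, and changes sign when $w$ is reversed.
For an orbit $x$ of $F$ we set
\[
	\gap(F,x)=\inf\bigl\{\,|\cA_F(w)| \bigm| w\text{ is a cylinder from $x$ to an orbit of $F$},\ \cA_F(w)\neq0\,\bigr\},
\]
with $\inf\emptyset=\infty$.

\subsection{Floer's equation}

Fix a circle $S=S_k$, two Hamiltonians $F,G\colon S\times M\to\RR$, and any $\omega$-compatible almost complex structure $J$. We use the metric $\omega(\cdot,J\cdot)$.
Given a smooth function $b\colon\RR\to[0,1]$, a \emph{$b$-solution} is a map $u\colon\RR\times S\to M$ satisfying
\begin{equation}\label{eq:floer}
	\partial_su+J(u)\bigl(\partial_tu-X_{F_t+b(s)(G_t-F_t)}(u)\bigr)=0.
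\end{equation}
Its energy is $E(u)=\iint|\partial_su|^2\,ds\,dt$. We write $u(s)$ for the loop $u(s,\cdot)$.
By \eqref{eq:floer}, we have $|\partial_su|^2=\omega(\partial_su,\partial_tu)-d\bigl(F_t+b(s)(G_t-F_t)\bigr)(\partial_su)$.
So, if $b(s_0)=b(s_1)=0$, then
\begin{equation}\label{eq:energy}
	\int_{s_0}^{s_1}\!\!\int_S|\partial_su|^2\,dt\,ds
	=\cA_F\bigl(u|_{[s_0,s_1]\times S}\bigr)+\int_{s_0}^{s_1}\!\!\int_Sb'(s)\,(G_t-F_t)(u)\,dt\,ds.
\end{equation}

We quote two textbook facts; see \cite{Sa} or \cite[Chapters 6, 8 and 11]{AD}.
The first holds because $\omega$ is aspherical, so that no sphere can bubble off (see also \cite[Section 4.2 and Appendix B.4]{MS}).

\begin{proposition}[Compactness]\label{proposition:compactness}
Let $b_n\to b$ in $C^\infty_{\mathrm{loc}}$, and let $u_n$ be $b_n$-solutions with $E(u_n)\leq e$.
Then a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a $b$-solution of energy at most $e$.
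\end{proposition}

For the second, let $x$ be a non-degenerate orbit of $F$.
Consider the Banach manifold of $W^{1,4}_{\mathrm{loc}}$-maps $\RR\times S\to M$ which for large $|s|$ have the form $\exp_{x(t)}\xi(s,t)$ with $\xi\in W^{1,4}$.
Let $\cB$ be the connected component of the map $u_0(s,t)=x(t)$.

\begin{proposition}[Fredholm property]\label{proposition:fredholm}
If $b$ has compact support, then the left side of \eqref{eq:floer} is a smooth section $\sigma_b$ of the bundle over $\cB$ with fibers $L^4(u^*TM)$.
Each zero $u$ is smooth, $u(s)\to x$ in $C^1$ as $s\to\pm\infty$, and the linearization of $\sigma_b$ at $u$ is Fredholm of index zero.
The linearization $D\colon W^{1,4}\to L^4$ of $\sigma_0$ at $u_0$ is invertible.
\end{proposition}

We also use the homotopy invariance of the mod $2$ degree \cite{Sm}, in the following form.

\begin{lemma}\label{lemma:degree}
Let $b_\rho$, $0\leq\rho\leq\rho_1$, be a smooth family supported in a fixed compact set, with $b_0=0$.
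Suppose that
\[
	Z=\{\,(\rho,u)\in[0,\rho_1]\times\cB\mid\sigma_{b_\rho}(u)=0\,\}
\]
is compact, and that $(0,u_0)$ is its only point with $\rho=0$.
Then $Z$ has a point with $\rho=\rho_1$.
\end{lemma}

\begin{proof}
Suppose not.
Since $Z$ is compact, $D$ is invertible and $W^{1,4}$ has smooth cut-off functions, there are smooth sections $f_1,\dots,f_r$, vanishing at $\rho=0$, such that $(\rho,u,a)\mapsto\sigma_{b_\rho}(u)+\sum a_jf_j(\rho,u)$ is transverse to zero along $Z\times\{0\}$.
Near $Z\times\{0\}$, its zero set is an $(r+1)$-manifold whose boundary consists of the points $(0,u_0,a)$.
Let $V$ be a compact neighborhood of $Z\times\{0\}$ in this manifold.
By Sard's theorem, the projection $V\to\RR^r$ has arbitrarily small regular values.
The fiber over such a value misses the frontier of $V$.
It is therefore a compact one-manifold with exactly one boundary point, which is impossible.
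\end{proof}

\section{Lemmas on roots of group elements and of cylinders}\label{section:lemmas}

The hypothesis on $\pi_1(M)$ enters only through the two lemmas of this section.
The first is a coprimality argument of the kind applied to centralizers in \cite[Lemma 4.5]{Or}.

\begin{lemma}\label{lemma:roots}
In a virtual $\mathrm{R}$-group, the map $g\mapsto g^p$ is injective for all large primes $p$.
\end{lemma}

\begin{proof}
Intersecting the conjugates of an $\mathrm{R}$-subgroup of finite index gives a normal $\mathrm{R}$-subgroup of some finite index $N$.
Let $p>N$ and $g^p=h^p$.
The elements $g^N$ and $h^N$ lie in this subgroup and have the same $p$-th power, so $g^N=h^N$.
As $p$ and $N$ are coprime, $g=h$.
\end{proof}

\begin{lemma}\label{lemma:gap}
Let $x\in\cP_1(H;\alpha)$, and let $p$ be a prime such that $g\mapsto g^p$ is injective on $\pi_1(M)$.
If $\alpha^p$ contains no simple $p$-periodic orbit of $H$, then
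\[
	\gap(H^{(p)},x^p)\geq p\,\gap(H,x).
\]
\end{lemma}

\begin{proof}
Let $v\colon[0,1]\times S_p\to M$ be a cylinder from $x^p$ to a $p$-periodic orbit.
This orbit lies in $\alpha^p$, so it equals $y^p$ for a one-periodic orbit $y$.
Cutting $v$ open along the path $\gamma=v(\cdot,0)$ shows that
\[
	x^p=\gamma y^p\gamma^{-1}=(\gamma y\gamma^{-1})^p\quad\text{in }\pi_1(M,x(0)).
\]
Hence $x=\gamma y\gamma^{-1}$ in this group.
In other words, there is a cylinder $w\colon[0,1]\times S_1\to M$ from $x$ to $y$ with $w(\cdot,0)=\gamma$.
Regarded as maps on the rectangle $[0,1]\times[0,p]$, the cylinder $v$ and the $p$-fold cover of $w$ agree on the boundary, so together they form a sphere.
As $\omega$ is aspherical, $\int v^*\omega=p\int w^*\omega$.
Thus $\cA_{H^{(p)}}(v)=p\,\cA_H(w)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

We first show that an orbit survives every perturbation smaller than its gap. We then apply this to two iterates of $H$.

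\subsection{Persistence of an orbit}

\begin{proposition}\label{proposition:persistence}
Let $F,G\colon S\times M\to\RR$ be Hamiltonians and let $x$ be a non-degenerate orbit of $F$.
If $\|G-F\|<\gap(F,x)$, then $G$ has an orbit freely homotopic to $x$.
\end{proposition}

\begin{proof}
Put $e=\|G-F\|$.
Choose a smooth non-decreasing function $\beta$ with $\beta(s)=0$ for $s\leq0$ and $\beta(s)=1$ for $s\geq1$, and set
\[
	b_\rho(s)=\beta(s+\rho)-\beta(s-\rho),\qquad\rho\geq0.
\]
Then $b_0=0$, the support of $b_\rho$ lies in $[-\rho,\rho+1]$, and $b_\rho=1$ on $[1-\rho,\rho]$.
Fix $\rho_1>0$ and define $Z$ as in Lemma \ref{lemma:degree}.

\smallskip
\emph{Step 1: the energy bound.}
Let $(\rho,u)\in Z$.
Since $u$ is homotopic to $u_0$ in $\cB$, we have $\cA_F(u|_{[-T,T]\times S})\to0$ as $T\to\infty$.
Since $\beta'\geq0$ has integral one, \eqref{eq:energy} gives
\[
	E(u)=\iint\bigl(\beta'(s+\rho)-\beta'(s-\rho)\bigr)(G_t-F_t)(u)\,ds\,dt\leq e.
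\]
If $\rho=0$, then $E(u)=0$, and so $u=u_0$.

\smallskip
\emph{Step 2: the ends converge uniformly.}
For a loop $z$, put $d(z)=\max_t\dist(z(t),x(t))$.
We claim that
\[
	\eta(T)=\sup\{\,d(u(s))\mid(\rho,u)\in Z,\ |s|\geq T\,\}
\]
tends to $0$ as $T\to\infty$.
If not, there are $\varepsilon>0$, $(\rho_n,u_n)\in Z$ and $|s_n|\to\infty$ with $d(u_n(s_n))\geq\varepsilon$.
We treat the case $s_n\to+\infty$; the other is symmetric.
Decrease $\varepsilon$ so that $x$ is the only orbit of $F$ with $d\leq\varepsilon$.
Then increase $s_n$ to the last $s$ at which $d(u_n(s))=\varepsilon$.
By Proposition \ref{proposition:compactness}, a subsequence of the translates $u_n(\cdot+s_n)$ converges to a $0$-solution $v$ with
\begin{equation}\label{eq:broken}
	E(v)\leq e,\qquad d(v(0))=\varepsilon,\qquad d(v(s))\leq\varepsilon\ \text{ for }s\geq0.
\end{equation}
The loop $v(0)$ is not an orbit of $F$, so $E(v)>0$.

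Apply Proposition \ref{proposition:compactness} to the translates $v(\cdot\pm j)$, $j\to\infty$.
The limits have zero energy, because $E(v)$ is finite.
So, along a subsequence, $v(-j)$ and $v(j)$ converge smoothly to orbits of $F$, and by \eqref{eq:broken} the second of these is $x$.
Attaching thin cylinders to the two ends of $v|_{[-j,j]\times S}$, we obtain cylinders $w_j$ from an orbit of $F$ to $x$.
By \eqref{eq:energy}, $\cA_F(w_j)\to E(v)>0$.
Hence $\gap(F,x)\leq E(v)\leq e$, a contradiction.

\smallskip
\emph{Step 3: $Z$ is compact.}
Let $T$ be large and $(\rho,u)\in Z$, and write $u=\exp_x\xi$ on $\{|s|\geq T\}$.
In a trivialization of $x^*TM$, equation \eqref{eq:floer} there takes the form $\partial_s\xi+J(t,\xi)(\partial_t\xi-Y(t,\xi))=0$ with $Y(t,0)=0$.
Subtracting this from its linearization gives the pointwise bound $|D\xi|\leq C|\xi|(|\xi|+|\partial_t\xi|)$.
Let $\chi(s)=\beta(|s|-T)$.
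Since $D$ is invertible and $D(\chi\xi)=\chi'\xi+\chi D\xi$, we get
\[
	\|\chi\xi\|_{W^{1,4}}\leq\|D^{-1}\|\,\|D(\chi\xi)\|_{L^4}\leq C'\eta(T)\bigl(1+\|\chi\xi\|_{W^{1,4}}\bigr),
\]
with constants independent of $u$ and $T$.
By Step 2, $\|\chi\xi\|_{W^{1,4}}\to0$ as $T\to\infty$, uniformly on $Z$.
By Step 1 and Proposition \ref{proposition:compactness}, every sequence in $Z$ has a subsequence converging in $C^\infty_{\mathrm{loc}}$.
The tails being uniformly small, this subsequence converges in $[0,\rho_1]\times\cB$.

\smallskip
\emph{Step 4: stretching.}
Lemma \ref{lemma:degree} now applies for every $\rho_1$.
For $\rho_1=n^2+1$ it gives a solution $u_n\in\cB$ of energy at most $e$, with $b=1$ on $[-n^2,n^2]$.
Divide this interval into $n$ intervals of length $2n$.
Over one of them, $u_n$ has energy at most $e/n$; translate $u_n$ so that this interval becomes $[-n,n]$.
By Proposition \ref{proposition:compactness}, a subsequence converges to a solution with $b\equiv1$ and zero energy, that is, to an orbit of $G$.
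This orbit is a uniform limit of loops homotopic to $x$, so it is homotopic to $x$.
\end{proof}

\subsection{Comparison of two iterates}\label{subsection:comparison}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Replace $H_t$ by $\theta'(t)H_{\theta(t)}$, where $\theta\colon[0,1]\to[0,1]$ is smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $1$.
This changes neither $\varphi_H$ nor the homotopy classes of the periodic orbits.
So we may assume that $H_t=0$ for $|t|\leq t_0$, where $t_0>0$.

Two cylinders from $x$ to the same orbit differ by a loop of loops of class $\alpha$.
By finiteness and rationality, the numbers $\cA_H(w)$ defining $\gap(H,x)$ therefore lie in finitely many cosets of a discrete subgroup of $\RR$.
Hence $\gap(H,x)>0$, and we can choose $\delta>0$ with $\delta\|H\|<\gap(H,x)$.

Write $[\alpha]$ as $m$ times a primitive element of $H_1(M;\ZZ)/\mathrm{Tor}$, with $m\geq1$.
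Choose $p_0>m$ so that, for all primes $p\geq p_0$, the map $g\mapsto g^p$ is injective on $\pi_1(M)$ and $x^p$ is non-degenerate.
This is possible by Lemma \ref{lemma:roots}, and because an eigenvalue different from $1$ is a $p$-th root of unity for at most one prime $p$.

Let $p_0\leq p<q\leq(1+\delta)p$ be primes, and suppose that $\alpha^p$ contains no simple $p$-periodic orbit.
On $S_q\times M$ define
\[
	G=H^{(q)},\qquad
	F_t=\begin{cases}H_t&\text{if }0\leq t\leq p,\\ 0&\text{if }p\leq t\leq q.\end{cases}
\]
If $\tau\colon S_q\to S_p$ is a diffeomorphism equal to the identity on $[0,p-t_0]$, then $F_t=\tau'(t)H^{(p)}_{\tau(t)}$.
Thus $\tau$ identifies the orbits, cylinders and action drops of $F$ with those of $H^{(p)}$.
In particular $x^p\circ\tau$ is a non-degenerate orbit of $F$, and Lemma \ref{lemma:gap} gives
\[
	\|G-F\|=(q-p)\|H\|\leq p\,\delta\|H\|<p\,\gap(H,x)\leq\gap(F,x^p\circ\tau).
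\]
By Proposition \ref{proposition:persistence}, $H$ has a $q$-periodic orbit in $\alpha^p$.
If it were not simple, it would be a $q$-th iterate, and $p[\alpha]$ would be divisible by $q$.
Then $q$ would divide $pm$, which is impossible since $q>p>m$.
\end{proof}

This completes the proof of Theorem \ref{theorem:main}, and hence of Theorem \ref{theorem:orita}.

\section{Proof of Theorem \ref{theorem:degenerate}}

We recall local Floer homology from \cite{GG10}.
Let $x$ be an isolated orbit of $F$.
Take $\varepsilon>0$, smaller than the injectivity radius, such that $x$ is the only orbit with $d\leq\varepsilon$, and let $U$ be the contractible set of loops with $d<\varepsilon$.
For a small regular perturbation $(F',J')$ of $(F,J)$, the orbits in $U$ and the Floer cylinders staying in $U$ form a complex over $\ZZ/2$, whose homology is $\mathrm{HF}^{\mathrm{loc}}(F,x)$.
As an ungraded group, it is unaffected by reparametrizing time.
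By \cite[Theorem 1.1 and the subsequent remark]{GG10}, if $x$ is an isolated one-periodic orbit of $H$, then for all large primes $p$ the orbit $x^p$ is isolated and $\mathrm{HF}^{\mathrm{loc}}(H^{(p)},x^p)\cong\mathrm{HF}^{\mathrm{loc}}(H,x)$.

\begin{proof}[Proof of Theorem \ref{theorem:degenerate}]
In view of these facts and Subsection \ref{subsection:comparison}, it suffices to prove Proposition \ref{proposition:persistence} for an isolated orbit $x$ with $\mathrm{HF}^{\mathrm{loc}}(F,x)\neq0$.
Suppose that $G$ has no orbit homotopic to $x$, and fix $e$ with $\|G-F\|<e<\gap(F,x)$.
By the limit argument of Step 4, there is $\rho_1$ such that no $b_{\rho_1}$-solution of energy at most $e$ consists of loops homotopic to $x$.
Proposition \ref{proposition:compactness} also holds for smoothly convergent sequences of Hamiltonians and almost complex structures.
So the same is true for all $(F',J')$ close enough to $(F,J)$.

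For $(F',J')$ close enough to $(F,J)$, moreover, every $0$-solution of energy at most $e$ with one end in $U$ stays in $U$.
Otherwise, take counterexamples with $(F',J')\to(F,J)$, and translate each so that $s=0$ is the point nearest to that end at which $d=\varepsilon$.
A limit satisfies \eqref{eq:broken} or its mirror image.
Step 2 excludes this, using only that $x$ is isolated and $e<\gap(F,x)$.

Now consider the $b_\rho$-solutions for $(F',J')$, with $0\leq\rho\leq\rho_1$, whose ends are orbits in $U$ and which are homotopic, relative to their ends, to cylinders in $U$.
These orbits tend smoothly to $x$ as $F'\to F$.
So, as in Step 1, the energy of these solutions is at most $\|G-F\|+o(1)<e$.
By the preceding paragraph, every cylinder that breaks off from them stays in $U$, and the remaining piece is again a solution of the same kind.
After a small generic perturbation for $0<\rho<\rho_1$, the usual count of rigid pairs $(\rho,u)$ (see \cite[Chapter 11]{AD}) therefore defines a chain homotopy on the local complex between the continuation maps for $\rho=0$ and $\rho=\rho_1$.
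The first map is the identity and the second is zero.
Hence $\mathrm{HF}^{\mathrm{loc}}(F,x)=0$, a contradiction.
\end{proof}

\end{document}
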